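\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ov}{\overline}
\newcommand{\ep}{\varepsilon}
\newcommand{\an}{\mathrm{an}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}

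\title{Residues and Galois Orbit Bounds for Degenerating Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Urbanik has shown that a degenerating Hodge generic one-parameter family of polarized K3 surfaces has only finitely many fibres whose Picard rank exceeds the generic one by $3$ or more. He derives this from height bounds for Picard rank jumps in degenerating families of surfaces, which he proves using a theory of adelic tubes and Hyodo--Kato cohomology. We give a short proof that uses neither. It rests on two facts: a divisor class is Zariski-locally exact, and a Berkovich curve has topological dimension one. The argument treats both types of degeneration at once. For a monodromy logarithm $N$ with $N^2=0$, it also lowers the jump needed for the height bound from $\dim\im(N)+1$ to $3$.
\end{abstract}

\tableofcontents

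\section{Introduction}

\subsection{Motivation}

\subsubsection{Heights and $G$-functions}

Let $g:X\to S$ be a family of surfaces over a curve, defined over a number field $K$. To prove by point counting that only finitely many fibres $X_s$ have large Picard rank, one first needs to bound the height of such a point $s$ by a power of its degree $[K(s):K]$.

The method of Bombieri and Andr\'e \cite{And89} gives bounds of this kind. One expands some periods of $g$ as power series at a point $s_0$ where $g$ degenerates, and looks for a polynomial relation among their values at $s$. The relation has to hold at every place where $s$ is close to $s_0$. The infinite places may be treated one at a time, since their number is controlled by $[K(s):K]$. The number of finite places is not so controlled, and the problem is to find one relation that holds at all of them.

\subsubsection{The Role of Residues}
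\label{residuesec}

Along an open part $D$ of a double curve of the degenerate fibre, the family has the equation $xy=t$. A nearby fibre therefore contains the product of a large piece of $D$ with an annulus in the coordinate $x$. Restrict a $2$-form to this product and keep the coefficient of $dx/x$ in its Laurent expansion. The result is a $1$-form, which has a class in $H^1_{\dR}(D)$.

If the $2$-form represents a divisor class, it is exact on each affine open set where the line bundle is trivial. At a finite place this implies that the $1$-form is locally exact on the Berkovich curve. Its class then comes from the topological $H^1$ of the complete curve $\ov D$. Such classes have no residues, and any two of them have cup product zero, because the topological $H^2$ vanishes. These are the relations we use, and they do not depend on the place.

\subsection{Results}

Let $g:X\to S$ be a smooth proper family of surfaces over a smooth geometrically connected curve over a number field $K\subset\CC$. Let $\ov g:\ov X\to\ov S=S\cup\{s_0\}$ be a semistable extension; the curve $\ov S$ need not be complete. Let $\theta$ be a logarithmic Weil height on $\ov S$, let $\ov\eta$ be a geometric generic point, and put
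\[ j(s)=\rk\NS(X_s)-\rk\NS(X_{\ov\eta}) \]
for each geometric point $s$ of $S$.

Write $Q$ for the cup product, and $V$ for the monodromy representation on the orthogonal complement of $\NS(X_{\ov\eta})$ in $H^2(X_s,\QQ)$. Let $N$ be the monodromy logarithm at $s_0$. We assume $N\neq0$, and let $k\in\{2,3\}$ be the least integer with $N^k=0$. We call a rational representation of $\pi_1(S)$ \emph{simple} if it is irreducible over $\QQ$ under every subgroup of finite index.

\begin{thm}
\label{thm1}
If $k=3$ and $V$ is simple, there are $a,b>0$ such that every $s\in S(\ov K)$ with $j(s)\ge2$ satisfies
\begin{equation}
\label{bound}
\theta(s)\le a\,[K(s):K]^b .
\end{equation}
\end{thm}

\begin{thm}
\label{thm2}
If $k=2$ and the Zariski closure of the monodromy group contains $\SO(V,Q)$, there are $a,b>0$ such that (\ref{bound}) holds for every $s\in S(\ov K)$ with $j(s)\ge3$.
\end{thm}

These correspond to \cite[Thms.~1.1 and 1.2]{Urb26}. The second of those theorems asks for $j(s)\ge\dim\im(N)+1$. Since $Q(N\cdot,\cdot)$ is a non-zero alternating form, $\dim\im(N)\ge2$, so Theorem \ref{thm2} contains it.

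\begin{rem}
In \cite[Thm.~1.1]{Urb26} the representation $V$ is assumed to be ``$\QQ$-simple'', with no mention of subgroups. This agrees with our hypothesis when the monodromy group has connected Zariski closure. We do not prove the statement for a $V$ that is irreducible but splits on a finite cover. The argument of \cite{Urb26} also needs this case excluded, since it ends by passing to a finite cover, on which its relations must remain non-trivial. For example, suppose $V$ becomes $V_1\oplus V_1$ on a cover, with $N^2$ of rank one on $V_1$. Then one new class in $V_1$ already gives $j(s)\ge2$, and the archimedean relation formed from the two resulting classes comes from a functional identity. This point does not affect Theorem \ref{thm2} or the results below.
\end{rem}

\begin{cor}
\label{K3cor}
Let $g:X\to S$ be a family of polarized K3 surfaces over a curve $S=\ov S\setminus\{s_0\}$, defined over $K$. Assume that some complex fibre is Hodge generic in the moduli space, and that the quasi-unipotent monodromy at $s_0$ has a logarithm of nilpotency order $k>1$. Then (\ref{bound}) holds, for some $a,b>0$, at all $s\in S(\ov K)$ with $j(s)\ge5-k$.
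\end{cor}

\begin{proof}
After a finite base change we may assume that $g$ has a semistable extension \cite[Ch.~II]{KKMS}. By Hodge genericity, $\dim V=21$ and the derived generic Mumford--Tate group is the simple group $\SO(V,Q)$. The connected algebraic monodromy group is normal in it \cite[Thm.~1]{And92} and is non-trivial because $N\ne0$. Hence the two groups are equal, and Theorem \ref{thm1} or \ref{thm2} applies.
\end{proof}

From this we obtain the main finiteness theorem \cite[Thm.~1.5]{Urb26}.

\begin{thm}
\label{K3thm}
Let $g:X\to S$ be a family of polarized K3 surfaces over a complex curve, satisfying the two assumptions of Corollary \ref{K3cor}. Then only finitely many $s\in S(\CC)$ have $j(s)\ge5-k$. In particular, only finitely many have $j(s)\ge3$.
\end{thm}

\subsection{Techniques}

All the non-archimedean geometry we need is in the four lemmas of \S\ref{tubesec}. Two of them concern convergence, and follow from Eisenstein's theorem and the contraction principle. They replace the adelic norms, Fa\`a di Bruno estimates and adelic tubes of \cite[\S2]{Urb26}. The other two carry out the argument of \S\ref{residuesec}. They replace overconvergent and Hyodo--Kato cohomology, $p$-adic weight-monodromy, and the computation of the Picard group of a product of annuli.

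We also count points directly. The only functional transcendence statement needed for this is that the period curve is Zariski dense in the period quadric, so we do not use the general counting theorem of \cite{Urb25b}.

\subsection{Relation to Other Work}

The plan of the proof is that of \cite{Urb26}, which builds on \cite{Urb25a}. From there we take the idea of restricting to tubes around the singular strata, the use of the limit weight filtration to select a stratum, the passage to an exterior power, and the use of the Kuga--Satake construction. What is new is the argument by local exactness and the quadratic relation that it yields.

Eliminating $2\pi i$ between two archimedean relations goes back to \cite[Ch.~X]{And89}. Relations valid at all finite places at once were introduced by Daw and Orr \cite{DO25}. From them we also borrow two devices: extracting a root of a function with a single zero, and adding a rational $G$-function to shrink the radii of convergence. The description of divisor classes as locally exact classes belongs to the classical theory of integrals of the second kind \cite{HA55}. The subspace $I$ of Lemma \ref{isotropic} is the well-known weight zero part of the cohomology of a $p$-adic curve (cf.~\cite{CI99}). The counting follows the Pila--Zannier strategy in the form of \cite{HP16}, and the reduction to number fields is of the kind used in \cite{BMZ08}.

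Since \cite{Urb26} appeared, Zilber--Pink results with no degeneration hypothesis have been obtained for curves in $\mathcal A_2$ \cite{OAI26a} and in $Y(1)^3$ \cite{Pap26}, the latter by an interpolated refinement of Theorem \ref{hasse}. A preprint on general mixed Shimura varieties has also been announced \cite{OAI26b}; we have not examined it. The Zilber--Pink conjecture for Shimura varieties implies Theorem \ref{K3thm}, whereas Theorems \ref{thm1} and \ref{thm2} allow any geometric genus. We use none of these works.

\subsection{Conventions}

The letter $v$ denotes a place of $\QQ$, and $\CC_v$ is $\CC$ or the completed algebraic closure of $\QQ_v$. To work \emph{at $v$} is to fix an embedding $\ov K\to\CC_v$, which we then omit from the notation. ``Almost all'' means all but finitely many. A \emph{system of radii} is a family of numbers $r_v\in(0,1]$, almost all equal to $1$. Non-archimedean spaces are Berkovich spaces, and the radii that define affinoids are taken in $|\CC_v^\times|$.

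We use Eisenstein's theorem in the following form: an element of $K((z))$ that is algebraic over $K(z)$ converges on a punctured disc at every $v$, and has integral coefficients at almost all $v$.

\section{Tubes Around a Curve}
\label{tubesec}

Let $\ov D$ be a smooth projective geometrically connected curve over $K$, and let $D$ be the complement of a non-empty finite set of $K$-points. We have $H^1_{\dR}(D)=\Omega^1(D)/d\cO(D)$, and $H^1_{\dR}(\ov D)$ is the subspace on which all residues vanish. The cup product on this subspace is the perfect pairing
\[ \langle\alpha,\nu\rangle=\sum_{p\in\ov D\setminus D}\Res_p\big(\nu\cdot{\textstyle\int}\alpha\big), \]
where $\int\alpha$ is a formal primitive at $p$.

Fix finitely many generators $b_i$ of the algebra $\cO(D)$. At a finite $v$, let $B_R\subset D^{\an}$ be the affinoid on which all $|b_i|\le R$, equipped with its supremum norm. The algebra $\cO(D)\otimes\CC_v$ has dense image in $\cO(B_R)$.

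\subsection{Classes of Analytic Forms}

\begin{lem}
\label{classmap}
There are numbers $R_v\ge1$, almost all equal to $1$, such that at each finite $v$ and for each $R>R_v$, the map $\nu\mapsto[\nu]$ on algebraic forms extends to a continuous linear map
\[ \cl:\Omega^1(B_R)\to H^1_{\dR}(D)\otimes\CC_v . \]
This map vanishes on $d\cO(B_R)$.
\end{lem}

\begin{proof}
Consider the linear forms $\Res_p$ and $\nu\mapsto\sum_p\Res_p(\nu\int\alpha)$ on $H^1_{\dR}(D)$, where $\alpha\in\Omega^1(D)$ runs over representatives of a basis of $H^1_{\dR}(\ov D)$. They have no common kernel, so they contain a basis of the dual space. It suffices to extend each of them.

Expand the $b_i$ and the primitives $\int\alpha$ in a uniformizer $z_p\in K(D)$ at $p$. Integration does not change the radius of convergence, so by Eisenstein's theorem these series converge on a punctured disc. Each circle $|z_p|=r$ in this disc maps to $D^{\an}$. If its image lies in $B_R$, then taking the coefficient of $dz_p/z_p$ on the circle extends $\Res_p(\nu)$ and $\Res_p(\nu\int\alpha)$ continuously to $\Omega^1(B_R)$.

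At any $v$, a fixed circle maps into $B_R$ for all large $R$. At almost all $v$ the disc has radius $1$, and $|b_i|\le r^{-c}$ on the circle, where $c$ bounds the pole orders of the $b_i$. There any $R>1$ will do, on taking $r$ close to $1$. The last assertion follows by density and the continuity of $d$.
\end{proof}

A form on $B_R$ is \emph{locally exact} if every point of the Berkovich space $B_R$ has a neighbourhood on which it is exact.

\begin{lem}
\label{isotropic}
At each finite $v$ there is an isotropic subspace $I\subset H^1_{\dR}(\ov D)\otimes\CC_v$ that contains $\cl(\nu)$ for every locally exact $\nu\in\Omega^1(B_R)$ with $R>R_v$.
\end{lem}

\begin{proof}
The space $\ov D^{\an}$ is compact Hausdorff of topological dimension one \cite[\S3.2]{Ber90}, so $H^2$ vanishes for every abelian sheaf on it. The inclusion of the constant sheaf in the de Rham complex, together with GAGA \cite[\S3.4]{Ber90}, gives a ring homomorphism
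\[ H^*(\ov D^{\an},\CC_v)\to H^*_{\dR}(\ov D)\otimes\CC_v . \]
Let $I$ be its image in degree one. It is isotropic because $H^2(\ov D^{\an},\CC_v)=0$.

Now let $\nu$ be locally exact. The differences of its local primitives are locally constant. So the class of $\nu$ in $H^1_{\dR}(B_R)=\Omega^1(B_R)/d\cO(B_R)$ comes from $H^1(B_R,\CC_v)$. As $B_R$ is closed, the cokernel of $H^1(\ov D^{\an},\CC_v)\to H^1(B_R,\CC_v)$ embeds in the $H^2$ of a sheaf on $\ov D^{\an}$, and is therefore zero. Hence $\nu=\alpha|_{B_R}+df$, where $f\in\cO(B_R)$ and $\alpha$ is an algebraic form with $[\alpha]\in I$. Then $\cl(\nu)=[\alpha]$.
\end{proof}

\subsection{Residues Along an Annulus}

\begin{lem}
\label{key}
At a finite $v$, let $Z$ be a smooth affine surface over $\CC_v$, and let $\omega$ be an algebraic $2$-form on $Z$ that is Zariski-locally exact. Let $A=\{r_1\le|x|\le r_2\}$ with $0<r_1<r_2$, let $\psi:B_R\times A\to Z^{\an}$ be a morphism, and write
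\[ \psi^*\omega=\sum_{n\in\ZZ}x^n\,\frac{dx}{x}\wedge\nu_n,\qquad\nu_n\in\Omega^1(B_R). \]
Then $\nu_0$ is locally exact.
\end{lem}

\begin{proof}
Let $b\in B_R$, and pick a point of $B_R\times A$ above $b$. Choose $f\in\cO(Z)$, non-zero at the image of this point, such that $\omega=d\vartheta$ on $\{f\ne0\}$. Write $\psi^*f=\sum f_nx^n$ with $f_n\in\cO(B_R)$. The $f_n(b)$ are not all zero. By the Newton polygon, for all but finitely many $r\in[r_1,r_2]$ one of the numbers $|f_n(b)|r^n$ is strictly larger than the others. Fix such an $r$.

Since $\|f_n\|r^n\to0$ as $|n|\to\infty$, the same term dominates on an affinoid neighbourhood $B'$ of $b$. Thus $\psi^*f$ has no zero on $B'\times\{|x|=r\}$, and there we may write
\[ \psi^*\vartheta=\sum_nx^n\Big(a_n\frac{dx}{x}+\alpha_n\Big),\qquad a_n\in\cO(B'),\quad\alpha_n\in\Omega^1(B'). \]
Differentiating gives $\nu_n=n\alpha_n-da_n$. In particular $\nu_0=-da_0$ on $B'$.
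\end{proof}

\subsection{Parameterizing the Tube}
\label{paramsec}

Let $U$ be an affine $K$-variety with an \'etale map $(x,y,z):U\to\mathbb A^3$, and suppose $D=\{x=y=0\}$. By \'etaleness, restriction to $D$ lifts uniquely to a homomorphism
\[ \phi^*:\cO(U)\to\cO(D)[[x,y]],\qquad f\mapsto\sum_{m,n\ge0}f_{mn}x^my^n, \]
that sends $x,y,z$ to $x,y,z|_D$.

\begin{lem}
\label{tube}
The generators $b_i$ can be chosen so that at every finite $v$, for all $R>1$ and $r<R^{-2}$, these series converge and define a morphism
\[ \phi:B_R\times\{|x|,|y|\le r\}\to U^{\an}. \]
At $v=\infty$ the same holds over a neighbourhood of any compact subset of $D(\CC)$, for $r$ small enough.
\end{lem}

\begin{proof}
We may write $\cO(U)=K[x,y,z,w_1,\dots,w_n]/(F_1,\dots,F_n)$ with $J=(\partial F_i/\partial w_l)$ invertible \cite[Tag 00U9]{Stacks}. Then $\phi^*w=w|_D+\ep$, where $\ep$ is the unique solution with no constant term of
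\[ \ep=\Phi(x,y,\ep):=\ep-(J|_D)^{-1}F(x,y,z|_D,w|_D+\ep). \]
The entries of $\Phi$ are polynomials over $\cO(D)$, and each of their monomials is divisible by $x$, by $y$, or by some $\ep_i\ep_l$. Include their coefficients among the $b_i$.

On $B_R\times\{|x|,|y|\le r\}$ these coefficients have norm at most $R$. Hence $\Phi$ maps the ball $\|\ep\|\le Rr$ to itself, with Lipschitz constant at most $R^2r<1$. Its iterates starting from $0$ converge in norm. They also converge $(x,y)$-adically to the formal solution, so the two limits agree. At $v=\infty$, use the implicit function theorem and compactness.
\end{proof}

\section{Application to Degenerating Surfaces}

\subsection{$G$-functions from Residues}

\subsubsection{Background on $G$-functions}

We use two results from \cite{And89}, to which we refer for the definition of a $G$-function. The first is \cite[Ch.~V, Appendix]{And89}: a solution in $\ov\QQ[[q]]$ of a Picard--Fuchs equation of a smooth proper variety over $\ov\QQ(q)$ is a $G$-function. We also recall that $G$-functions form a ring.

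To state the second, let $\mathbf G$ be a finite tuple of $G$-functions, let $\xi\in\ov\QQ^\times$, and let $P$ be a homogeneous polynomial over $\ov\QQ$. An embedding $\ov\QQ\to\CC_v$ is \emph{relevant} if $|\xi|$ is less than $1$ and less than the radius of convergence of each entry of $\mathbf G$. We call $P$ a \emph{global relation} at $\xi$ if $P(\mathbf G(\xi))=0$ for every relevant embedding. It is \emph{trivial} if it is the specialization at $q=\xi$ of a homogeneous polynomial over $\ov\QQ[q]$ that vanishes on $\mathbf G(q)$.

\begin{thm}[{Bombieri--Andr\'e \cite[Introduction, Thm.~E]{And89}; see \cite[\S2]{DO25}}]
\label{hasse}
There are $c_1,c_2>0$, depending only on $\mathbf G$, such that if there is a non-trivial global relation of degree $\delta\ge1$ at $\xi$, then the absolute logarithmic height of $\xi$ satisfies $h(\xi)\le c_1\delta^{c_2}$.
\end{thm}

\subsubsection{Choice of a Double Curve}

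In proving the height bounds we may enlarge $K$ and remove finitely many points from $S$. We may thus assume that $\ov S$ is affine, and that $t\in\cO(\ov S)$ is a uniformizer at $s_0$ with no other zero. By Riemann--Roch there is a non-constant rational function $u$ whose only zero on the \emph{complete} curve is $s_0$. We assume that $u$ is regular on $\ov S$ and scale it so that $u=t^e+\cdots$; here $e=\deg u$. We also assume that $K$ contains the $e$-th roots of unity.

The fibre $Y=\ov X_{s_0}$ is a reduced divisor with simple normal crossings. A section of $\Omega^2_{\ov X/\ov S}(\log Y)$ has a residue along each double curve of $Y$, which is a $1$-form with at most simple poles.

\begin{lem}
\label{curve}
There are a global section $\omega$ of $\Omega^2_{\ov X/\ov S}(\log Y)$ and a double curve $\ov D$ along which the residue $\nu$ of $\omega$ is non-zero. If $k=3$, they can be chosen so that $\nu$ has a pole.
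\end{lem}

\begin{proof}
We use Steenbrink's description of the limit mixed Hodge structure $(H,W,F)$ in degree two (\cite{Ste76}, \cite[Ch.~11]{PS08}). Its Hodge numbers $h^{a,b}$ have $0\le a,b\le2$, and $NW_i\subset W_{i-2}$. Both $F^2$ and $H/F^1$ have dimension $p_g$, the geometric genus of a smooth fibre. The space $F^2$ is spanned by the restrictions to $Y$ of global sections $\omega$. By the definition of $W$, the class of $\omega$ lies in $W_{i+1}$ if $\frac{dt}{t}\wedge\omega$ is locally a sum of forms with at most $i$ logarithmic factors. So it lies in $W_3$ if all residues of $\omega$ are holomorphic, and in $W_2$ if they all vanish.

If $F^2\subset W_3$, then $h^{2,2}=0$, so $H=W_3$ and $N^2=0$. If $F^2\subset W_2$, then $h^{2,2}=h^{2,1}=0$ and $h^{0,2}=h^{2,0}=p_g$. This forces $h^{0,1}=h^{0,0}=0$, so $H$ is pure and $N=0$.
\end{proof}

\subsubsection{The Residue Map}

Let $\cV\subset H^2_{\dR}(X/S)$ be the orthogonal complement of $\NS(X_{\ov\eta})$. It is defined over $K$ and its local system is $V_\CC$. For $s\in S(\ov K)$ put $L_s=\NS(X_s)_\QQ\cap\cV_s$. Then $\dim_\QQ L_s=j(s)$, and $L_s\otimes\ov K\to\cV_s$ is injective. Holomorphic $2$-forms are orthogonal to divisors, so the form $\omega$ of Lemma \ref{curve} gives a section of $\cV$. After shrinking $S$, extend it to a basis $\omega_1=\omega,\omega_2,\dots$ of $\cV$.

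Choose an affine neighbourhood $U\subset\ov X$ of the generic point of $\ov D$, with \'etale coordinates $x,y,z$ such that $t=xy$ and $D:=U\cap\ov D=\{x=y=0\}$. After enlarging $K$ we are in the setting of \S\ref{tubesec}. Since $U\cap X=\{t\neq0\}$ is affine, the restriction of $\omega_i$ to it is represented by a relative form
\[ \widetilde\omega_i=f_i\,\frac{dx}{x}\wedge dz,\qquad f_i\in\cO(U)[1/t]. \]
We take $\widetilde\omega_1=\omega$, and multiply the other $\omega_i$ by powers of $t$, so that every $f_i$ lies in $\cO(U)$. With the notation of \S\ref{paramsec}, define
\[ \rho(\omega_i)=\sum_{n\ge0}\big[(f_i)_{nn}\,dz\big]\,t^n\in H^1_{\dR}(D)[[t]]. \]
The constant term of $\rho(\omega_1)$ is $[\nu]$.

Let $\sigma$ be the formal inverse of $t:\ov S\to\mathbb A^1$ at $s_0$. Where these series converge at a value $t=\tau\ne0$, they give a point $\sigma(\tau)\in S(\CC_v)$ and a linear map $\rho_\tau:\cV_{\sigma(\tau)}\to H^1_{\dR}(D)\otimes\CC_v$.

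\begin{prop}
\label{interp}
There is a system of radii $(r_v)$ such that $\sigma$ and $\rho$ converge for $|t|<r_v$ at every $v$, and the following hold for $0<|\tau|<r_v$.
\begin{itemize}
\item[(a)] If $v$ is finite, $\rho_\tau$ sends the divisor classes in $\cV_{\sigma(\tau)}$ into the subspace $I$ of Lemma \ref{isotropic}.
\item[(b)] If $v=\infty$, the maps $2\pi i\,\rho_\tau$ come from a morphism of rational local systems on the punctured disc, whose target is the constant system $H^1(D(\CC),\QQ)$.
\end{itemize}
\end{prop}

\begin{proof}
We have $\ov g\circ\phi=\sigma(xy)$. Indeed, the two sides agree on $D$ and after composition with $t$, and $t$ is \'etale at $s_0$. So the convergence of $\sigma$ follows from that of $\phi$.

(a) Put $r_v=R_v^{-4}$. Given $\tau$, choose $R>R_v$ and $r<R^{-2}$ with $|\tau|<r^2$, and let $A=\{|\tau|/r\le|x|\le r\}$. By Lemma \ref{tube}, the formula $\psi(b,x)=\phi(b,x,\tau/x)$ defines a morphism from $B_R\times A$ to the affine surface $U_{\sigma(\tau)}$, and
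\begin{equation}
\label{pullback}
\psi^*\widetilde\omega_i=\sum_{m,n\ge0}(f_i)_{mn}\,\tau^nx^{m-n}\,\frac{dx}{x}\wedge dz .
\end{equation}
The form $\nu_0$ attached to this as in Lemma \ref{key} is $\sum_n(f_i)_{nn}\tau^n\,dz$. By Lemma \ref{classmap}, the series $\rho(\omega_i)$ converges at $\tau$, with sum $\cl(\nu_0)$.

Suppose $\sum a_i\omega_i$ is the class of a line bundle on $X_{\sigma(\tau)}$. This class vanishes on each affine open subset of $U_{\sigma(\tau)}$ where the bundle is trivial, so $\sum a_i\widetilde\omega_i$ is exact there. Lemmas \ref{key} and \ref{isotropic} now give (a).

(b) Let $B\subset D(\CC)$ be a compact subsurface that is a deformation retract. Take $r<1$ as in Lemma \ref{tube}, and put $r_\infty=r^2$. The same formula defines maps $\psi:B\times\{|x|=r\}\to X_{\sigma(\tau)}$, which vary continuously with $\tau$. Pulling back by $\psi$ and integrating over the circle gives a locally constant family of maps $H^2(X_{\sigma(\tau)},\QQ)\to H^1(B,\QQ)$. By (\ref{pullback}), the induced map on $\cV_{\sigma(\tau)}$ is $2\pi i\,\rho_\tau$.
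\end{proof}

\subsection{Height Bounds and Finiteness}

From now on $d=[K(s):K]$. Implied constants and the exponents $c$ are independent of $s$, and $c$ may change from line to line.

\subsubsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

Call $s\in S(\ov K)$ \emph{exceptional} if $j(s)\ge5-k$. We may assume that such a point exists.

\paragraph{Preliminary Calculations:} We define $\ell\in\{1,2\}$ and a non-zero linear form $\beta$ on $\ext{\ell}\cV$ with power series coefficients.
\begin{itemize}
\item[(1)] If $\Res_p\circ\rho\ne0$ for some $p\in\ov D\setminus D$, put $\ell=1$ and $\beta=\Res_p\circ\rho$. By Lemma \ref{curve}, this case occurs whenever $k=3$.
\item[(2)] Otherwise $\rho$ takes values in $H^1_{\dR}(\ov D)[[t]]$. Put $\ell=2$ and $\beta(\lambda\wedge\mu)=\langle\rho(\lambda),\rho(\mu)\rangle$.
\end{itemize}
To see that $\beta\ne0$ in case (2), work at $\infty$. By Proposition \ref{interp}(b), the image of $\rho_\tau$ is independent of $\tau$ and is defined over $\QQ$. It therefore contains $[\nu]=\lim_{\tau\to0}\rho_\tau(\omega_1)$ and its complex conjugate. The form $\nu$ has at most simple poles and no residues, so it is a non-zero holomorphic form, and $\langle\nu,\ov\nu\rangle\ne0$.

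In both cases $\ext{\ell}V$ is simple, and $\dim\ext{\ell}L_s\ge2$ for exceptional $s$. For $k=3$ these are the hypotheses. For $k=2$ we have $\dim L_s\ge3$, and hence $\dim V\ge3+2p_g\ge5$. So both $V$ and $\ext{2}V\cong\mathfrak{so}(V)$ are irreducible under the connected group $\SO(V,Q)$.

Suppose that an exceptional point is written at $v$ as $s=\sigma(\tau)$ with $|\tau|<r_v$. Then $\tau=t(s)$, and Proposition \ref{interp} gives:
\begin{itemize}
\item[(F)] if $v$ is finite, $\beta_\tau$ vanishes on all of $\ext{\ell}L_s$;
\item[(A)] if $v=\infty$, $\beta_\tau$ maps $\ext{\ell}L_s$ into a one-dimensional $\QQ$-vector space, and so vanishes on some non-zero element.
\end{itemize}

\paragraph{$G$-function Setup:} The parameter $t$ may be small at points far from $s_0$, so we replace it. Put $q=u^{1/e}=t+\cdots$, and let $t=\chi(q)$ be the inverse series, which is algebraic. By Eisenstein's theorem there is a system of radii $(r'_v)$ such that $\chi$ maps the disc $|q|<r'_v$ injectively into the disc $|t|<r_v$. Choose an integer $M\ge1$ with $\min(|M|_v,|M|_v^{-1})\le r'_v$ for all $v$.

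Let $\{\omega_J\}$ be the induced basis of $\ext{\ell}\cV$. Our tuple $\mathbf G$ consists of
\[ G_0=\frac1{(1-Mq)(M-q)}\qquad\text{and}\qquad G_{J,\zeta}=\beta(\omega_J)\big(\chi(\zeta q)\big),\quad\zeta^e=1. \]
These are $G$-functions. Indeed, by Proposition \ref{interp}(b) the coordinates of $\rho(\omega_i)(\chi(\zeta q))$ are linear combinations of periods of the pullback of $X$ to a finite extension of $K(q)$. They therefore satisfy Picard--Fuchs equations over $K(q)$, and the $G_{J,\zeta}$ are polynomials in them.

\paragraph{Relations:} Let $s$ be exceptional, and choose $\xi$ with $\xi^e=u(s)$. For a relevant embedding, the presence of $G_0$ forces $|\xi|<r'_v$. The $e$ points $\sigma(\chi(\zeta\xi))$ are then distinct, and $u$ takes the value $u(s)$ at each of them. Since $\deg u=e$, we conclude that
\begin{equation}
\label{near}
s=\sigma(\chi(\zeta\xi))\quad\text{for some }\zeta .
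\end{equation}

The absolute Galois group of $K(s)$ acts on $\NS(X_s)$ modulo torsion through a finite subgroup of $\GL_n(\ZZ)$ with $n\le b_2(X_s)$. Such subgroups have bounded order. Hence all elements of $L_s\subset\cV_s$ are defined over one field $E\supset K(s)$ with $[E:\QQ]\ll d$.

The restriction of $\beta_\tau$ to $\ext{\ell}L_s$ in (A) depends only on the embedding of $E$. So there is a non-empty set $\mathcal W$ of at most $[E:\QQ]$ non-zero elements of $\ext{\ell}L_s$ such that, for each relevant complex embedding, $\beta_\tau$ kills some element of $\mathcal W$. Write each $w\in\mathcal W$ as $\sum_Ja_J(w)\,\omega_J$, and put
\[ P=\prod_{w\in\mathcal W}\ \prod_{\zeta^e=1}\Big(\sum_Ja_J(w)\,Y_{J,\zeta}\Big), \]
where $Y_{J,\zeta}$ is the variable corresponding to $G_{J,\zeta}$. By (\ref{near}), (F) and (A), this is a global relation at $\xi$. It is a product of $O(d)$ non-zero linear forms.

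\paragraph{Non-Triviality:} The formal maps $q\mapsto\sigma(\chi(\zeta q))$ are algebraic. So there is a smooth connected affine complex curve $T$, independent of $s$, on which $q$ and $G_0$ are regular and these maps become dominant morphisms $\pi_\zeta:T\to S$. Omitting finitely many $s$, we may write $\xi=q(o)$ with $o\in T$.

By Proposition \ref{interp}(b), $\beta$ is a constant multiple of a non-zero flat rational linear form on $\ext{\ell}V$. The block $(G_{J,\zeta})_J$ is the coordinate vector of its pullback by $\pi_\zeta$. Hence $\mathbf G$ continues analytically along all paths in $T$, and $\pi_1(T,o)$ acts linearly on its values at $o$, block by block. Choose a subgroup $\Gamma$ of finite index whose image has connected Zariski closure. The $\Gamma$-orbit of a value $\mathbf G(o)$ then has irreducible Zariski closure.

If $P$ were trivial, it would vanish on this orbit by analytic continuation, and so would one of its linear factors. For some $\zeta$, the orbit of a branch of $\beta$ under $\pi_{\zeta*}\Gamma$ would then lie in a hyperplane. The span of this orbit is non-zero, invariant and defined over $\QQ$, and $\pi_{\zeta*}\Gamma$ has finite index in $\pi_1(S)$. This contradicts the simplicity of $\ext{\ell}V$.

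Theorem \ref{hasse} now gives $h(\xi)\ll d^{\,c}$. Since $\theta(s)\ll1+h(u(s))=1+e\,h(\xi)$, both theorems follow. \qed

\subsubsection{Proof of Theorem \ref{K3thm}}

Let $\mathcal M$ be the $19$-dimensional moduli space of polarized K3 surfaces of the given degree, which is defined over $\ov\QQ$. We use three published results.
\begin{itemize}
\item[(i)] \emph{Geometric Zilber--Pink.} An irreducible Hodge generic surface in $\mathcal M_\CC$ contains only finitely many irreducible curves that lie in special subvarieties of codimension at least two. This is a case of \cite[Thm.~3.1]{BKU24}: such curves are atypical, and they cannot be Zariski dense because $\SO(2,19)$ is simple.
\item[(ii)] \emph{Endomorphism estimates} (\cite{MW94}; see \cite[Thm.~6.6]{DO22}). For a polarized abelian variety $A$ over a number field $E$, the discriminant of $\End(A_{\ov E})$ for the Rosati form is at most $c_1\max\{h_{\mathrm{Fal}}(A),[E:\QQ]\}^{c_2}$. The constants depend only on the dimension and the degree of the polarization.
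\item[(iii)] \emph{Point counting} \cite[Cor.~7.2]{HP16}. Let $\mathcal Z\subset\RR^m\times\RR^n$ be definable in an o-minimal structure, and let $\ep>0$. There is $c(\mathcal Z,\ep)$ with the following property. Suppose that the points of $\mathcal Z$ whose first component is rational of height at most $H$ have more than $c(\mathcal Z,\ep)H^\ep$ distinct second components. Then $\mathcal Z$ contains a continuous path whose first component is semialgebraic and whose second is non-constant.
\end{itemize}

\paragraph{Reduction to a Number Field:} Since $N\ne0$, the closure $C$ of the image of $S$ in $\mathcal M_\CC$ is a curve. Suppose it is not defined over $\ov\QQ$. There are then algebraically closed fields $E_0\subset E_1\subset\CC$, with $E_1/E_0$ of transcendence degree one, such that $C$ is defined over $E_1$ but not over $E_0$. The smallest $E_0$-subvariety $Z$ containing $C$ is an irreducible Hodge generic surface, and $C$ has only finitely many $E_0$-points.

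Let $s\in C$ be any other point with $j(s)\ge2$, and let $Z_s\subset Z$ be the smallest $E_0$-subvariety containing it. Spreading out line bundles shows that the Picard rank is at least $3$ along $Z_s$. So $Z_s\neq Z$, and $Z_s$ is one of the finitely many curves in (i). None of the $Z_s$ equals $C$, so together they meet $C$ in a finite set. This proves the theorem in this case.

If $C$ is defined over $\ov\QQ$, a finite cover of an open part of $C$ carries a family over a number field, and this family agrees with $g$ on a common cover. We may therefore assume that $g$ is defined over $K$. All points with $j(s)>0$ are then algebraic, since a transcendental point is a geometric generic point. By Corollary \ref{K3cor} and Northcott's theorem, it suffices to bound the degree $d$ of the points $s$ with $j(s)\ge5-k$.

\paragraph{Small Divisor Classes:} Let $\mathbb V$ be the variation of Hodge structure on $V$, and $V_\ZZ$ its lattice. Pass to a finite cover and enlarge $K$, so that the punctures of $S$ are rational and have unipotent monodromy. We may also assume that the Kuga--Satake construction gives a polarized abelian scheme $f:A\to S$ over $K$ with an embedding $\mathbb V(1)\subset\End(R^1f_*\QQ)$ of variations (\cite[\S\S4--5]{And96}, \cite{MP15}).

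We have $h_{\mathrm{Fal}}(A_s)\ll1+\theta(s)\ll d^{\,c}$ by \cite{Fal83} and Corollary \ref{K3cor}. By (ii) and Minkowski's second theorem, $\End(A_s)_\QQ$ is spanned by endomorphisms of Rosati norm $\ll d^{\,c}$.

The Rosati form polarizes $\End(R^1f_*\QQ)$, and by Schur's lemma it restricts to a multiple of $Q$ on $\mathbb V(1)$. The orthogonal projection onto $\mathbb V(1)$ is a morphism of variations. It has bounded denominators, does not increase the norm of a Hodge class, and maps $\End(A_s)_\QQ$ onto $L_s$. So $L_s$ contains independent integral classes $\lambda,\mu$ with
\begin{equation}
\label{small}
|Q(\lambda,\lambda)|,\ |Q(\mu,\mu)|\ll d^{\,c}.
\end{equation}
The same holds at each of the $d$ conjugates of $s$ over $K$.

\paragraph{Counting:} Cover $S(\CC)$ by finitely many sets $\Delta$, each a relatively compact disc or a small sector at a puncture, and trivialize the local system $V_\ZZ$ on each. Let $\mathcal Q\subset\mathbb P(V_\CC)=\mathbb P^{20}$ be the quadric defined by $Q$. By the nilpotent orbit theorem \cite[Thm.~4.9]{Sch73}, the period map $\varphi:\Delta\to\mathcal Q$ is definable in $\RR_{\an,\exp}$.

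On a disc, the Hodge norms of a flat basis $(e_i)$ are bounded. On a sector with uniformizer $t'\in K(S)$, they grow at most like a power of $-\log|t'|$ \cite[\S6]{Sch73}. At a conjugate $s'$ of $s$ in that sector, Liouville's inequality gives
\[ -\log|t'(s')|\le[K(s):\QQ]\,h(t'(s))\ll d^{\,c}. \]
The squared Hodge norm of a Hodge class $\lambda$ is $|Q(\lambda,\lambda)|$. By Cauchy--Schwarz, the classes (\ref{small}) at $s'$ therefore satisfy $|Q(\lambda,e_i)|,|Q(\mu,e_i)|\ll d^{\,c}$, so their coordinates are integers of size $\ll d^{\,c}$.

Some $\Delta$ contains $\gg d$ conjugates of $s$. Apply (iii), with $\ep=1/(2c)$, to
\[ \mathcal Z=\{((\lambda,\mu),s')\in V_\RR^2\times\Delta:\ \lambda\wedge\mu\ne0,\ \ \varphi(s')\in\lambda^\perp\cap\mu^\perp\}. \]
If $d$ is large, we obtain a path in $\mathcal Z$ along which $s'$ is non-constant and $(\lambda,\mu)$ stays in a complex algebraic set $\Lambda$ of dimension at most one.

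The smooth quadric $\mathcal Q$ has dimension $19$ and contains no $\mathbb P^{18}$. So $\mathcal Q\cap\lambda^\perp\cap\mu^\perp$ has dimension $17$ whenever $\lambda\wedge\mu\ne0$. The union of these sets over such pairs in $\Lambda$ has dimension at most $18$. Thus some homogeneous polynomial that is non-zero on $\mathcal Q$ vanishes at $\varphi(s')$ along a non-constant path. By the identity theorem, it vanishes on the period image of the whole universal cover of $S$.

But the Zariski closure of that image is stable under monodromy, and hence under $\SO(V_\CC,Q)$, which acts transitively on $\mathcal Q$. This contradiction shows that $d$ is bounded. \qed

\end{document}
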